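\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Expl}[Thm]{Example}

\title{Derived equivalences for non-projective toric crepant resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove that two crepant resolutions of a Gorenstein toric variety are derived equivalent
if they are composites of morphisms which are projective locally on their targets.
For quasi-symmetric weights no projectivity is needed at all.
Both results apply to resolutions which are not connected by flops.
For arbitrary crepant resolutions we obtain the equivalence only after dividing by a finite subgroup of the torus.
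\end{abstract}

\maketitle

\section{introduction}

Bondal and Orlov \cite{BO} conjectured that all crepant resolutions of a variety are derived equivalent.
We study this problem for complex toric varieties, for resolutions which are proper but need not be projective.
A {\em crepant model} of a Gorenstein toric variety is a smooth toric Deligne--Mumford stack given by a lattice
triangulation as in \S 2.
Every crepant resolution is a crepant model.
We write $D^b(Y)$ for the bounded derived category of coherent sheaves.

\begin{Thm}\label{main}
Let $X$ be a Gorenstein toric variety, and let $Y_1$ and $Y_2$ be crepant models of $X$.

\begin{enumerate}
\item Assume that each $Y_i\to X$ is, on coarse spaces, a composite of birational toric morphisms,
each of which is projective over every invariant affine open subset of its target.
Then $D^b(Y_1)\cong D^b(Y_2)$.
\end{enumerate}

Assume now that $X$ is affine and has a fixed point.

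\begin{enumerate}
\item[(2)] If the vertices of both triangulations belong to a quasi-symmetric configuration
(Definition~\ref{qs}), then $Y_1$ and $Y_2$ have tilting bundles with the same endomorphism algebra.
In particular $D^b(Y_1)\cong D^b(Y_2)$.

\item[(3)] Let $\Gamma_k$ be the group of $k$-torsion points of the subtorus which preserves the volume form of $X$.
For arbitrary $Y_1,Y_2$ and all sufficiently divisible $k$, we have
$D^b([Y_1/\Gamma_k])\cong D^b([Y_2/\Gamma_k])$.
\end{enumerate}
\end{Thm}

If $G\subset SL(n,\mathbf{C})$ is a finite abelian group, then $[\mathbf{C}^n/G]$ is a crepant model of $\mathbf{C}^n/G$.
Thus (1) gives the derived McKay correspondence $D^b(Y)\cong D^b([\mathbf{C}^n/G])$ in every dimension,
for all crepant resolutions $Y$ which satisfy its hypothesis.

When the $Y_i$ are projective over $X$, the equivalence is due to Kawamata \cite{K05,K16}; see also \cite{BFK,HL}.
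For projective models, (2) is due to \v{S}penko--Van den Bergh \cite{SVdB} and Halpern-Leistner--Sam \cite{HLS}.
Kawamata's method composes toric flops, and so it also treats the non-projective models that can be reached by flops.
But Santos \cite{Santos} and Liu \cite{Liu} found models that cannot be reached in this way.
Parts (1) and (2) apply to such models (Examples~\ref{santos} and \ref{liu}).

The theorem falls short of the full conjecture for toric varieties.
We do not know whether one can always take $k=1$ in (3).

The proof of (1) makes no choice of a path between chambers.
We modify all the affine charts at once by pulling a lattice point, and we define the corresponding functor by a
condition which does not mention a polarization.
Polarizations serve only to check, chart by chart, that this functor is an equivalence,
so they need not agree on overlaps.

\section{crepant models}

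Let $X$ be a Gorenstein toric variety with torus $T$, cocharacter lattice $N$ and character lattice $M$.
Let $h$ be the function on the support of its fan which is linear on each cone and equal to $1$ on the primitive
generators of the rays.
The polytopes $\sigma\cap\{h=1\}$, where $\sigma$ runs over the cones, form a polyhedral complex $\Pi_X$.
The empty set is counted as a cell.

A {\em lattice subdivision} is a polyhedral subdivision of $\Pi_X$ with vertices in $N$.
It is a {\em lattice triangulation} if all its cells are simplices.
We identify a simplex with its set of vertices.
A subdivision of a polytope is {\em regular} if its maximal cells are the domains of linearity of a convex function.
This is equivalent to the projectivity of the corresponding toric morphism \cite[\S 7.2]{CLS}.
A refinement of a lattice subdivision $\Pi$ is {\em locally regular over $\Pi$} if it is regular on each cell of $\Pi$.

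Let $(v_i)_{i\in V}$ be a finite family in $N$ which spans $N_{\mathbf{R}}$, and put
\[
G_V=\operatorname{Ker}\bigl((\mathbf{C}^*)^V\to T\bigr).
\]
Its character group is $\mathbf{Z}^V/M$, and it is a torus if the $v_i$ generate $N$.
For $x\in\mathbf{C}^V$ we put $z(x)=\{i\mid x_i=0\}$.
A simplicial complex $K$ whose vertices belong to $V$ defines an open subset
\[
U_K=\{x\in\mathbf{C}^V\mid z(x)\in K\}.
\]
The {\em crepant model} associated to a lattice triangulation $\Sigma$ is $Y_\Sigma=[U_\Sigma/G_V]$,
where $V$ contains the vertices of $\Sigma$ (cf.\ \cite{BCS}).
It does not depend on $V$.
Indeed an additional index gives an invertible coordinate, on which the enlarged group acts transitively
with stabilizer $G_V$.

\begin{Lem}
Let $f:Y\to X$ be a proper birational morphism from a smooth variety such that $K_Y=f^*K_X$.
Then $Y=Y_\Sigma$ for a lattice triangulation $\Sigma$.
\end{Lem}

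\begin{proof}
The morphism $f$ is \'etale over $T$, hence an isomorphism there.
The toric boundary $B$ is a Cartier divisor, and $(X,B)$ is log canonical.
Each component of $Y\setminus T$ has coefficient at least $1$ in $f^*B$.
Therefore it has log discrepancy $0$ for $(X,B)$, and is a toric valuation.
It follows that the invariant vector fields on $T$ are regular on $Y$ in codimension one, hence everywhere.
They are complete because $f$ is proper.
So the rational action of $T$ on $Y$ is holomorphic, and therefore regular.
Thus $Y$ is toric, and the primitive generators of its rays lie on $\{h=1\}$ because $f$ is crepant.
\end{proof}

\begin{Expl}\label{santos}
Let $\Theta$ be a unimodular triangulation of a lattice polytope $Q$.
All triangulations of the product of a simplex and an interval without new vertices are regular \cite[\S 6.2]{DRS}.
So every lattice triangulation of $Q\times[0,1]$ which refines $\Theta\times[0,1]$ is locally regular over it,
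and all of them have equivalent derived categories by Theorem~\ref{main}~(1).
Santos \cite{Santos} used such refinements, with $Q$ the $24$-cell, to construct unimodular triangulations which are
not connected by flips to any regular triangulation.
They are crepant resolutions of a six-dimensional toric singularity.
\end{Expl}

\section{known results}

We need the following case of the window theorem.

\begin{Thm}[{\cite[Theorem 2.10]{HL}}, see also \cite{BFK}]\label{window}
Let a torus $G$ act on a smooth quasi-projective variety $U$.
Let $U=U_1\supset\dots\supset U_{r+1}$ be invariant open subsets, and put $S_j=U_j\setminus U_{j+1}$.
Assume that there are one-parameter subgroups $\lambda_j$ of $G$, with fixed loci $Z_j\subset U_j$, such that
\[
S_j=\{x\in U_j\mid \lim_{t\to0}\lambda_j(t)x\in Z_j\}.
\]
Let $\eta_j$ be the sum of the absolute values of the $\lambda_j$-weights on the normal bundle of $S_j$ along $Z_j$,
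and choose a set $W_j$ of $\eta_j$ consecutive integers.
Let $\mathcal{W}\subset D^b([U/G])$ be the full subcategory of objects whose derived restriction to $Z_j$ has
$\lambda_j$-weights in $W_j$ for every $j$.
Then the restriction $\mathcal{W}\to D^b([U_{r+1}/G])$ is an equivalence.
\end{Thm}

The stacks in this paper are smooth, so $D^b$ is the category of perfect complexes, which we regard as a dg category.
It satisfies Zariski descent: for a finite open covering which is closed under intersections,
$D^b$ is the homotopy limit of the categories of the members of the covering.

Next we recall the star subdivision, also called pulling.
Let $\Pi$ be a lattice subdivision, and let $v$ be a lattice point of its support.
The subdivision $\Pi_v$ consists of the cells $F$ of $\Pi$ with $v\notin F$, together with the pyramids
$\operatorname{conv}(F,v)$ over those of them which are faces of a cell containing $v$.

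\begin{Thm}\label{star}
(1) The toric morphism defined by a star subdivision is projective {\rm\cite[\S 11.1]{CLS}}.

(2) Two rational simplicial fans with the same support are connected by a finite chain of star subdivisions along
rational rays and their inverses, through simplicial fans {\rm\cite{Morelli,Wlo}}.
\end{Thm}

Finally, the formula for the cohomology of toric varieties takes the following form on $U_K$.

\begin{Thm}[{\cite[Theorem 9.1.3]{CLS}}]\label{coh}
For $a\in\mathbf{Z}^V$, the part of multidegree $a$ of $H^q(U_K,\mathcal{O})$ is the reduced cohomology group
$\tilde H^{q-1}(K_I,\mathbf{C})$.
Here $I=\{i\mid a_i<0\}$, and $K_I$ consists of the simplices of $K$ contained in $I$.
\end{Thm}

\section{pulling a lattice point}

Let $\Pi$ be a lattice subdivision, let $\Sigma$ be a lattice triangulation which is locally regular over $\Pi$,
and let $v$ be a lattice point of the support.
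For $\rho\in\Sigma$, let $F(\rho)$ be the smallest cell of $\Pi$ containing $\rho$.
For a cell $Q$ of $\Pi$, let $\Sigma_Q$ be the triangulation of $Q$ induced by $\Sigma$.

We define a triangulation $\Sigma'$ which refines $\Pi_v$.
On a cell $F$ with $v\notin F$ it is $\Sigma_F$, and on $\operatorname{conv}(F,v)$ it is the cone over $\Sigma_F$.
A cone over a regular triangulation is regular, so $\Sigma'$ is locally regular over $\Pi_v$.
Note that $\Sigma'$ is in general not a refinement of $\Sigma$.

\begin{Prop}\label{pull}
There is an equivalence $D^b(Y_\Sigma)\cong D^b(Y_{\Sigma'})$.
\end{Prop}

We embed both models in one Artin stack, which is a birational cobordism in the spirit of \cite{Morelli}.
Choose a family $(v_i)_{i\in V}$ which contains the vertices of $\Sigma$ and generates $N$.
Add a new index $*$ with $v_*=v$, even if $v$ is already a vertex, and denote the new coordinate by $p$.
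Then $G=G_{V\sqcup\{*\}}$ is a torus.
Let
\[
K=\Sigma\cup\{\rho\cup\{*\}\mid \rho\in\Sigma,\ \text{some cell of $\Pi$ contains $\rho$ and $v$}\}.
\]
Both $\Sigma$ and $\Sigma'$ are subcomplexes of $K$.
The latter consists of the simplices $\rho$ and $\rho\cup\{*\}$ of $K$ with $v\notin F(\rho)$.
Hence $Y_\Sigma$ and $Y_{\Sigma'}$ are open substacks of $[U_K/G]$.

We call $\tau\in\Sigma$ {\em critical} if $\tau\cup\{*\}\in K$ and
\[
v=\sum_{i\in\tau}c_iv_i,\qquad c_i\ne0\ \text{ for all } i\in\tau.
\]
The rational numbers $c_i$ are unique.
Since $h$ is linear on the cone over a cell, we have $\sum c_i=1$.
Put $\tau_+=\{i\mid c_i>0\}$ and $\tau_-=\{i\mid c_i<0\}$, and let $e$ be the least common denominator of the $c_i$.
Let $\lambda_\tau$ be the one-parameter subgroup of $G$ which has weight $ec_i$ on $x_i$ for $i\in\tau$,
weight $-e$ on $p$, and weight $0$ on the other coordinates.
Its fixed locus in $U_K$ is
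\[
Z_\tau=\{p=0,\ x_i=0\ (i\in\tau)\}.
\]
The equality $\sum c_i=1$ allows us to define
\begin{equation}\label{eta}
\eta_\tau=e\sum_{i\in\tau_+}c_i=e\Bigl(1+\sum_{i\in\tau_-}|c_i|\Bigr).
\end{equation}

For a cell $Q$ of $\Pi$, let $U_Q\subset U_K$ be the open subset defined by the simplices of $K$ all of whose points
lie in $Q$.
The $U_Q$ cover $U_K$, and $U_Q\cap U_{Q'}=U_{Q\cap Q'}$.

In the next two lemmas we fix a cell $Q$ with $v\in Q$, so that $U_Q=\{(x,p)\mid z(x)\in\Sigma_Q\}$.
For a critical simplex $\tau\in\Sigma_Q$, the attracting sets of $\lambda_\tau$ and $\lambda_\tau^{-1}$ in $U_Q$ are
\begin{align*}
S_\tau^+&=\{(x,p)\mid p=0,\ \tau_-\subset z(x),\ z(x)\cup\tau\in\Sigma_Q\},\\
S_\tau^-&=\{(x,p)\mid \tau_+\subset z(x),\ z(x)\cup\tau\in\Sigma_Q\}.
\end{align*}
The condition $z(x)\cup\tau\in\Sigma_Q$ says that the limit point belongs to $U_Q$.

\begin{Lem}\label{partition}
We have
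\[
U_Q\setminus U_\Sigma=\coprod_\tau S_\tau^+,\qquad U_Q\setminus U_{\Sigma'}=\coprod_\tau S_\tau^-,
\]
where $\tau$ runs over the critical simplices of $\Sigma_Q$.
\end{Lem}

\begin{proof}
Let $\rho\in\Sigma_Q$, and put $u=\sum_{i\in\rho}v_i$.
Let $C$ be the cone over $Q$, and fix a sign $\pm$.

Suppose that $u\pm\epsilon v\in C$ for small $\epsilon>0$.
Then this point lies in the relative interior of the cone over a simplex $\rho'\supset\rho$ of $\Sigma_Q$
which is independent of $\epsilon$.
Thus $\pm v$ is a linear combination of the vertices of $\rho'$, with positive coefficients on $\rho'\setminus\rho$.
The support $\tau$ of this combination is critical, and it satisfies
\begin{equation}\label{flow}
\tau_\mp\subset\rho,\qquad \rho\cup\tau\in\Sigma_Q.
\end{equation}
Conversely, if a critical simplex $\tau$ satisfies \eqref{flow}, then $u\pm\epsilon v$ lies in the relative interior of
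the cone over $\rho\cup\tau$.
So $\rho\cup\tau=\rho'$, and $\tau$ is the support found above.
Therefore there is exactly one $\tau$ satisfying \eqref{flow} if $u\pm\epsilon v\in C$, and there is none otherwise.

We always have $u+\epsilon v\in C$.
Since $U_Q\setminus U_\Sigma=\{p=0\}$, this gives the first formula.
The point $u$ lies in the relative interior of the face of $C$ spanned by $F(\rho)$.
Hence $u-\epsilon v\in C$ for small $\epsilon$ if and only if $v\in F(\rho)$.
This gives the second formula.
\end{proof}

Choose a convex piecewise linear function $\phi$ on the cone over $Q$ whose domains of linearity are the cones over
the maximal simplices of $\Sigma_Q$.
For a critical simplex $\tau\in\Sigma_Q$, put $m(\tau)=\sum_{i\in\tau}c_i\phi(v_i)$.

\begin{Lem}\label{order}
Let $\tau\ne\tau'$ be critical simplices of $\Sigma_Q$.
If $S_{\tau'}^+$ meets the closure of $S_\tau^+$, then $m(\tau')<m(\tau)$.
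If $S_{\tau'}^-$ meets the closure of $S_\tau^-$, then $m(\tau')>m(\tau)$.
\end{Lem}

\begin{proof}
In the first case $\tau_-\cup\tau'\in\Sigma_Q$.
Let $\sigma$ be a maximal simplex of $\Sigma_Q$ containing it, and let $\ell$ be a linear function which agrees with
$\phi$ on $\sigma$.
Then $m(\tau')=\ell(v)$, and so
\[
m(\tau)-m(\tau')=\sum_{i\in\tau}c_i\bigl(\phi(v_i)-\ell(v_i)\bigr)
=\sum_{i\in\tau_+}c_i\bigl(\phi(v_i)-\ell(v_i)\bigr)\ge0.
\]
We have $\phi(v_i)>\ell(v_i)$ for the vertices of $\Sigma_Q$ outside $\sigma$.
Thus equality implies $\tau\subset\sigma$, and then $\tau=\tau'$ because the vertices of $\sigma$ are linearly independent.
In the second case we take $\sigma\supset\tau_+\cup\tau'$.
The last sum then runs over $\tau_-$, and it is negative for the same reason.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pull}]
Let $\mathcal{W}\subset D^b([U_K/G])$ be the full subcategory of objects whose derived restriction to $Z_\tau$ has
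$\lambda_\tau$-weights in $\{0,\dots,\eta_\tau-1\}$ for every critical $\tau$.
Define $\mathcal{W}_Q\subset D^b([U_Q/G])$ by the same condition along the $Z_\tau\cap U_Q$.
This intersection is non-empty exactly when $v\in Q$ and $\tau\in\Sigma_Q$.
We claim that the restriction functors
\begin{equation}\label{roof}
D^b([(U_Q\cap U_\Sigma)/G])\longleftarrow\mathcal{W}_Q\longrightarrow D^b([(U_Q\cap U_{\Sigma'})/G])
\end{equation}
are equivalences.

If $v\notin Q$, then $U_Q$ is contained in both $U_\Sigma$ and $U_{\Sigma'}$, and no condition is imposed.
So the claim is clear.

Assume that $v\in Q$.
Remove the $S_\tau^+$ from $U_Q$ one at a time, in increasing order of $m(\tau)$.
By Lemma~\ref{order}, each of them is closed when it is removed, and by Lemma~\ref{partition} we end with
$U_Q\cap U_\Sigma$.
The normal coordinates of $S_\tau^+$ are $p$ and the $x_i$ for $i\in\tau_-$.
The absolute values of their weights add up to $\eta_\tau$ by \eqref{eta}.
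Hence the left arrow of \eqref{roof} is an equivalence by Theorem~\ref{window}.

For the right arrow, remove the $S_\tau^-$ in decreasing order of $m(\tau)$ and use $\lambda_\tau^{-1}$.
The normal coordinates are now the $x_i$ for $i\in\tau_+$, and the sum is again $\eta_\tau$.
The condition defining $\mathcal{W}_Q$ says that the $\lambda_\tau^{-1}$-weights lie in $\{1-\eta_\tau,\dots,0\}$.
So Theorem~\ref{window} applies again, and the claim is proved.

The functors \eqref{roof} commute with the restrictions to the faces of $Q$.
The weight condition is local, so $\mathcal{W}$ is the homotopy limit of the $\mathcal{W}_Q$ by descent.
Taking the homotopy limit of \eqref{roof} over all cells, we obtain
$D^b(Y_\Sigma)\cong\mathcal{W}\cong D^b(Y_{\Sigma'})$.
\end{proof}

The function $\phi$ was used only to order the strata on a single chart.
For an arbitrary triangulation of $Q$ the closure relation among the strata can have cycles,
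and then this proof does not apply.

\section{quasi-symmetric case}

In this section $X$ is affine and has a fixed point.
Thus $\Pi_X$ consists of the faces of one polytope $P$ which spans $N_{\mathbf{R}}$.
Let $A=\{v_i\}_{i\in V}$ be a set of lattice points of $P$ which contains its vertices.
Let $L=\mathbf{Z}^V/M$, and let $\beta_i\in L$ be the degree of the coordinate $x_i$.
We use the same symbols for elements of $L$ and their images in $L_{\mathbf{R}}$.
A linear function $\lambda$ on $L_{\mathbf{R}}$ is the same as a relation $\sum\lambda_iv_i=0$,
where $\lambda_i=\lambda(\beta_i)$.
Applying $h$, we see that $\sum\lambda_i=0$.

\begin{Defn}[\cite{SVdB}]\label{qs}
The configuration $A$ is {\em quasi-symmetric} if $\sum_{\beta_i\in l}\beta_i=0$ for every line
$l\subset L_{\mathbf{R}}$ through the origin.
\end{Defn}

We use the window of \cite{SVdB,HLS}.
Put $\Delta=\sum_i[-\frac12,\frac12]\beta_i$, and choose $\delta\in L_{\mathbf{R}}$ such that no element of $L$ lies on
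the boundary of $\nabla=\delta+\frac12\Delta$.
Let $\mathcal{L}\subset L$ be the finite set of elements lying in $\nabla$.
We write $\mathcal{O}(\chi)$ for the line bundle whose sections are the functions of degree $\chi$.

\begin{Prop}\label{tilting}
Assume that $A$ is quasi-symmetric, and let $\Sigma$ be any triangulation of $P$ with vertices in $A$.
Then $\mathcal{T}=\bigoplus_{\chi\in\mathcal{L}}\mathcal{O}(\chi)$ is a tilting bundle on $Y_\Sigma$.
Its endomorphism algebra is $\Lambda=\bigoplus_{\chi,\chi'\in\mathcal{L}}\mathbf{C}[x]_{\chi'-\chi}$,
which is independent of $\Sigma$.
\end{Prop}

\begin{proof}
We first compute the cohomology.
A difference $\chi$ of two elements of $\mathcal{L}$ lies in the interior of $\Delta$.
Let $a\in\mathbf{Z}^V$ satisfy $\sum a_i\beta_i=\chi$, and assume that $I=\{i\mid a_i<0\}$ is not empty.
By Theorem~\ref{coh}, it is enough to show that $\Sigma_I$ is non-empty and contractible.

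Suppose that the convex hulls of $\{v_i\}_{i\in I}$ and $\{v_i\}_{i\notin I}$ meet.
Then there is a relation $\lambda\ne0$ with $\lambda_i\le0$ for $i\in I$ and $\lambda_i\ge0$ for $i\notin I$.
It follows that
\[
\lambda(\chi)=\sum_ia_i\lambda_i\ge\sum_{i\in I}|\lambda_i|=\frac12\sum_i|\lambda_i|=\max_\Delta\lambda,
\]
which is impossible for an interior point.
So there is a linear function $\ell$ which is negative at the $v_i$ for $i\in I$ and positive at the other $v_i$.
In each simplex of $\Sigma$, we move the points where $\ell<0$ linearly towards the face spanned by the vertices in $I$.
This retracts the non-empty convex set $P\cap\{\ell<0\}$ onto $\Sigma_I$ by a deformation.
Hence $R\operatorname{Hom}(\mathcal{T},\mathcal{T})=\Lambda$.

We next prove generation.
As in \cite{SVdB} we use Koszul complexes, but we let $\Sigma$ decide which of two opposite complexes is used.
For each line $l$ which contains a non-zero weight, let $\gamma_l$ be the sum of the weights on one of its two halves.
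The weights on the other half add up to $-\gamma_l$.
Thus $\nabla=\delta+\sum_l[-\frac12,\frac12]\gamma_l$.
Put $\psi(s)=\max(|s|-\frac12,0)^2$, and
\[
g(\chi)=\min\Bigl\{\sum_l\psi(s_l)\Bigm|\chi-\delta=\sum_ls_l\gamma_l\Bigr\}.
\]
The function $g$ on $L$ has finite sublevel sets, and it vanishes exactly on $\mathcal{L}$.
We show by induction on $g(\chi)$ that $\mathcal{O}(\chi)$ belongs to the thick subcategory generated by $\mathcal{T}$.

Assume that $g(\chi)>0$, and let $(s_l)$ attain the minimum.
We may choose the signs of the $\gamma_l$ so that $s_l\ge0$.
Since $\psi$ is of class $C^1$, there is a Lagrange multiplier $\lambda$ with $\lambda(\gamma_l)=\psi'(s_l)$ for all $l$.
This number is positive if $s_l>\frac12$, and zero otherwise.
In particular $\lambda\ne0$.

The sets $I_\pm=\{i\mid\pm\lambda_i>0\}$ are non-empty and disjoint, and their convex hulls meet.
So at least one of them is not a simplex of $\Sigma$, and the Koszul complex of the corresponding coordinates is exact
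on $U_\Sigma$.
If this is $I_+$, it resolves $\mathcal{O}(\chi)$ by the line bundles of degrees $\chi-\sum_{i\in J}\beta_i$ for
$\emptyset\ne J\subset I_+$.
If it is $I_-$, it coresolves $\mathcal{O}(\chi)$ by those of degrees $\chi+\sum_{i\in J}\beta_i$ for
$\emptyset\ne J\subset I_-$.
In both cases every new degree $\chi'$ satisfies
\[
\chi'-\delta=\sum_l(s_l-t_l)\gamma_l,\qquad 0\le t_l\le1,
\]
where the $t_l$ are not all zero, and $t_l>0$ only if $s_l>\frac12$.
For such $l$ we have $|s_l-t_l|<s_l$, hence $\psi(s_l-t_l)<\psi(s_l)$.
Thus $g(\chi')<g(\chi)$, and the induction proceeds.

Every coherent sheaf on $Y_\Sigma$ comes from a finitely generated $L$-graded $\mathbf{C}[x]$-module, which is a
perfect complex of graded modules.
So the $\mathcal{O}(\chi)$ generate $D^b(Y_\Sigma)$.
\end{proof}

\begin{Expl}\label{liu}
A {\em Lawrence configuration} is one whose coordinates come in pairs $x_j,y_j$ of degrees $\beta_j,-\beta_j$.
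It is quasi-symmetric, and its triangulations correspond to the fine tilings of a zonotope \cite{DRS}.
Liu \cite{Liu} constructed a zonotope whose fine tilings are not connected by flips.
The corresponding crepant models are nevertheless all derived equivalent.
\end{Expl}

For a Lawrence configuration, let $\mu=\sum_jx_jy_j\beta_j:Y_\Sigma\to L\otimes\mathbf{C}$ be the moment map.
Its zero fiber $H_\Sigma$ is the hypertoric orbifold of the tiling (cf.\ \cite{AP}).

\begin{Cor}
For every triangulation $\Sigma$ of a Lawrence configuration, $\mathcal{T}|_{H_\Sigma}$ is a tilting bundle
with endomorphism algebra $\Lambda/(\mu)$.
In particular $D^b(H_\Sigma)$ is independent of $\Sigma$.
\end{Cor}

\begin{proof}
At a point of $U_\Sigma$ the stabilizer is finite, so the $\beta_j$ with $(x_j,y_j)\ne(0,0)$ span $L\otimes\mathbf{C}$.
Hence $\mu$ is smooth.
By Proposition~\ref{tilting}, the derived endomorphism complex of $\mathcal{T}|_{H_\Sigma}$ is the Koszul complex of
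$\mu$ on $\Lambda$.
It has no cohomology in positive degrees, and its cohomology in degree $0$ is $\Lambda/(\mu)$.
The restriction of a generator to a closed substack is a generator by adjunction.
\end{proof}

\section{proof of Theorem~\ref{main}}

{\em Step 1}.

Fix an ordering $w_1,\dots,w_r$ of the lattice points in the support of $\Pi_X$.
For a lattice subdivision $\Pi$, let $\Pi^\circ$ be the result of pulling $w_1,\dots,w_r$ in this order.

After $w$ is pulled, every cell containing $w$ is a pyramid with apex $w$.
This property survives the pulling of another point $w'$.
Indeed, suppose that a new cell $\operatorname{conv}(F,w')$ contains $w$.
Since $w$ is a vertex of an old cell containing the new one, it is a vertex of $F$.
So $F$ is a pyramid with apex $w$, and so is the new cell.
Therefore every cell of $\Pi^\circ$ is a simplex with no lattice points except its vertices.
In particular $\Pi^\circ$ has no lattice refinement other than itself.

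Let $\Sigma$ be a lattice triangulation which is locally regular over $\Pi$.
We apply Proposition~\ref{pull} at $w_1,\dots,w_r$ successively.
This is possible because local regularity is preserved at each step.
The last triangulation refines $\Pi^\circ$, so it is equal to it.
Hence
\begin{equation}\label{normal}
D^b(Y_\Sigma)\cong D^b(Y_{\Pi^\circ}).
\end{equation}

\vskip 1pc

{\em Step 2}.

We prove (1).
A factorization of $Y_\Sigma\to X$ as in the theorem gives a sequence
\[
\Sigma=\Pi_0,\ \Pi_1,\ \dots,\ \Pi_s=\Pi_X
\]
in which $\Pi_j$ is locally regular over $\Pi_{j+1}$.
They are lattice subdivisions, because their vertices are vertices of $\Sigma$.

A composite of projective morphisms over an affine base is projective.
So $\Pi_j^\circ$ is locally regular over $\Pi_{j+1}$ by Theorem~\ref{star}~(1).
Applying \eqref{normal} repeatedly, we obtain
\[
D^b(Y_\Sigma)\cong D^b(Y_{\Pi_1^\circ})\cong\dots\cong D^b(Y_{\Pi_X^\circ}).
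\]
The last category does not depend on $\Sigma$.
This proves (1).

\vskip 1pc

{\em Step 3}.

Part (2) follows from Proposition~\ref{tilting}, since both categories are equivalent to the category of perfect
$\Lambda$-modules.

We prove (3).
Here $h\in M$.
Put $N_0=\operatorname{Ker}(h:N\to\mathbf{Z})$ and $N_k=N+\frac1kN_0$, so that $\Gamma_k=N_k/N$.
The variety $X/\Gamma_k$ is Gorenstein, and it has the same polytope $P$, now with the lattice $N_k$.
If $Y_i=Y_{\Sigma_i}$, then $[Y_i/\Gamma_k]$ is the crepant model of $X/\Gamma_k$ associated to $\Sigma_i$.

By Theorem~\ref{star}~(2), $\Sigma_1$ and $\Sigma_2$ are connected by finitely many star subdivisions at rational points
of $P$ and their inverses.
If $k$ is sufficiently divisible, then the vertices of all the triangulations in this chain belong to $N_k$.
Let $\Theta$ and $\Theta_w$ be adjacent members of the chain.
Both are locally regular over $\Theta$, so their crepant models are derived equivalent by \eqref{normal} for the lattice $N_k$.
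The composite of these equivalences gives (3).
\qed

\end{document}
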